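\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\dd}{\mathbf{d}}

\begin{document}

\title[Borcea's duality and the Frobenius map]{Borcea's Duality and the Frobenius Map in Characteristic Two}
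\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borcea observed that the level $k$ standard $A_1^{(1)}$-modules have the same graded dimensions as the principal vacuum spaces of the level $2k+1$ standard $A_2^{(2)}$-modules, and he conjectured that the two families are the simple modules of a single algebraic structure. We prove this for the pair $C_n^{(1)}$, $A_{2n}^{(2)}$ and all $n,k\ge1$. The main point is that, modulo $\sqrt2$, the principal Heisenberg subalgebra of $A_{2n}^{(2)}$ generates the kernel of a Frobenius map onto $C_n^{(1)}$. The $\mathcal Z$-algebra therefore acts on a reduced vacuum space as the hyperalgebra of $C_n^{(1)}$. This action lifts to characteristic zero, uniquely up to conjugation, and canonical bases single out one lift. We also obtain bases of the vacuum spaces at all odd levels, and we show that these spaces are exactly the simple twisted modules of a rational parafermion vertex operator algebra.
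\end{abstract}

\maketitle

\section{Introduction}

This paper is about a duality between the standard modules of the affine Lie algebras $C_n^{(1)}$ and $A_{2n}^{(2)}$. The case $n=1$, in which $C_1^{(1)}=A_1^{(1)}$, was discovered by Borcea \cite{Bo}.

Number the nodes so that $\alpha_0$ is the shortest simple root of $A_{2n}^{(2)}$, and mark objects belonging to $C_n^{(1)}$ with a $\sharp$. To a dominant weight $\lambda^\sharp=\sum k_i\Lambda_i^\sharp$ of level $k$ we attach the weight $\lambda=(2k_0+1)\Lambda_0+\sum_{i\ge1}k_i\Lambda_i$ of level $2k+1$. Let $\Omega(\lambda)$ be the vacuum space of the standard module $L(\lambda)$ for the principal Heisenberg subalgebra, and give $L^\sharp(\lambda^\sharp)$ the gradation of type $(2,1,\dots,1)$. For $n=1$, Theorem 2.2.1 of \cite{Bo} is the equality of graded dimensions
\begin{equation}\label{duality}
\dim_*L^\sharp(\lambda^\sharp)=\dim_*\Omega(\lambda).
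\end{equation}

Borcea asked whether these two families of spaces are the simple objects of one semisimple category of modules (Problems 1 and 2 below). He conjectured that they are, with a rational vertex operator algebra (VOA) or a similar structure as the acting object, and he asked for analogues in higher rank. He constructed a generalized VOA acting irreducibly on $\Omega(\lambda)$ \cite[Theorem 4.4.8]{Bo}, but no map between the two families. For $k=1$ both sides of \eqref{duality} have bases described by Capparelli's partitions (\cite{Ca}, \cite{MP}). Capparelli, Meurman and Primc \cite{CMP} recently looked for a similar correspondence at $k=2$. Their list of leading terms for $\Omega(5\Lambda_0)$ is not complete, but it already differs greatly from the one for the dual module. To our knowledge, the duality has so far been known for general $k$ only as an identity of characters.

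Our explanation of \eqref{duality} is arithmetic. We work over the local ring $R=\Z_{(2)}[\sqrt2]$ and normalize the Heisenberg subalgebra so that it contains $f_0+\sqrt2(f_1+\dots+f_n)$. Put $d_0=2$ and $d_i=1$ for $i\ge1$. Modulo $\sqrt2$ there is a Frobenius map $f_i^{(a)}\mapsto F_i^{(a/d_i)}$ between the negative halves of the two hyperalgebras. We show that its kernel is generated by the integral form of the negative half of the Heisenberg algebra (Theorem \ref{kernel}). It follows that the projection $\pi$ of $L(\lambda)$ onto $\Omega(\lambda)$ is defined over $R$, and that the rules
\begin{equation}\label{congruence}
E_i^{(a)}\equiv\pi e_i^{(d_ia)},\qquad F_i^{(a)}\equiv\pi f_i^{(d_ia)}\pmod{\sqrt2}
\end{equation}
turn the reduction of $\Omega(\lambda)$ into the reduction of $L^\sharp(\lambda^\sharp)$. Under this identification the whole integral $\mathcal Z$-algebra acts as the hyperalgebra of $C_n^{(1)}$ (Theorem \ref{main}).

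Returning to characteristic zero, we find that the canonical basis vectors of $L(\lambda)$ indexed by a ``doubled'' copy of the crystal of $L^\sharp(\lambda^\sharp)$ project to a basis of $\Omega(\lambda)$ (Theorem \ref{bases}). For $n=1$ we get a monomial basis given by explicit inequalities, at every odd level (Corollary \ref{ranktwo}). There is an action of $C_n^{(1)}$ on the complex vector space $\Omega(\lambda)$ satisfying \eqref{congruence}. It is unique up to conjugation by an automorphism congruent to the identity, and the canonical bases select one such action (Theorem \ref{lift}). A congruence is the right kind of statement here: already for $n=1$, no formula $\pi u$ with $u$ independent of $\lambda$ gives the action exactly, and no odd prime can replace $2$ (Proposition \ref{sharp}).

On the VOA side we prove that the generalized VOA of \cite{Bo} is not needed. The parafermion VOA $K(\mathfrak{sl}_{2n+1},2k+1)$ already acts irreducibly on the spaces $\Omega(\lambda)$, and these are all of its simple modules twisted by the principal automorphism (Theorem \ref{para}). Together these results answer Problems 1 and 2 affirmatively in every rank (Theorem \ref{solution}).

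Several ingredients come from earlier work. Our Frobenius map is an affine form of Chevalley's special isogeny, and Proposition \ref{steinberg} is modelled on Steinberg's tensor product theorem \cite{St}. Quantum Frobenius maps are due to Lusztig \cite[Ch.~35]{Lu}; see \cite{JJ} for twisted affine types. Lusztig's hypotheses exclude our case, so we give a direct construction. Comparisons of characters under a rescaling of simple roots, as in \S2.2, occur in \cite{FH} and \cite{Mc}. The doubling of crystals is due to Kashiwara \cite{Ka3}, and the triangularity of Frobenius maps with respect to canonical bases was observed by Baumann \cite{Ba}. Twisted modules for $K(\mathfrak{sl}_2,k)$ were classified in \cite{JW}. The identification of the Heisenberg algebra with a Frobenius kernel, on which the duality rests, appears to be new.

The plan is as follows. In Section 2 we fix notation, prove \eqref{duality} for all $n$, and state the problems. In \S3.1 we collect facts on integral forms, and in \S3.2--\S3.3 we prove the duality modulo $\sqrt2$. Bases are constructed in \S4.1, the complex action in \S4.2, and the parafermion VOA is treated in \S4.3. The Appendix contains two examples.

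We write $\N$ for the nonnegative integers and $x^{(a)}=x^a/a!$. A divided power whose exponent is not in $\N$ is zero.

\numberwithin{equation}{subsection}

\section{A duality for $C_n^{(1)}$ and $A_{2n}^{(2)}$}

We recall what we need about the two algebras (see \cite{K}, \cite{KKLW}, \cite{LW}) and then extend Borcea's identity to all ranks.

\subsection{Preliminaries and notations}

Fix $n\ge1$ and let $I=\{0,\dots,n\}$. Let $\g=\n_-\oplus\mathfrak h\oplus\n_+$ be the derived Kac--Moody algebra of type $A_{2n}^{(2)}$, with generators $e_i,f_i,h_i$ and Cartan matrix $a_{ij}=\alpha_j(h_i)$. For $n\ge2$ we have $a_{01}=a_{n-1,n}=-2$, and the remaining $a_{i,i\pm1}$ equal $-1$. For $n=1$ we have $a_{01}=-4$ and $a_{10}=-1$, so our two labels are those of \cite{Bo} interchanged. The central element is $c=h_0+2(h_1+\dots+h_n)$.

With $d_0=2$ and $d_i=1$ for $i\geq1$, the matrix
\[
a_{ij}^\sharp=d_i^{-1}a_{ij}d_j
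\]
has type $C_n^{(1)}$. Let $\g^\sharp$ be the corresponding algebra, with generators $E_i,F_i,H_i$. We identify its simple roots with $d_i\alpha_i$. Put $\deg f_i=-\deg e_i=1$ and $\deg F_i=-\deg E_i=d_i$. Highest weight vectors have degree $0$, and $\dim_*M=\sum_m(\dim M_m)q^m$. The antiautomorphism $\dagger$ exchanges $e_i$ with $f_i$ and $E_i$ with $F_i$. Standard modules carry the contravariant form $\langle\cdot,\cdot\rangle$, for which $\dagger$ is the adjoint and the highest weight vector has norm $1$.

Set
\begin{equation}\label{p}
p=f_0+\sqrt2\,(f_1+\dots+f_n),\qquad\text{so that }[p^\dagger,p]=c.
\end{equation}
Let $\s_-$ be the centralizer of $p$ in $\n_-$, and let $\s_+=\s_-^\dagger$. Then $\s=\s_-\oplus\C c\oplus\s_+$ is the principal Heisenberg subalgebra. Any other choice of nonzero coefficients in $p$ is conjugate to this one under the torus. The algebra $\s_-$ is abelian and has one basis vector in each positive odd degree not divisible by $2n+1$. The basic module $L(\Lambda_0)$ is free of rank one over $U(\s_-)$.

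For a standard module $L(\lambda)$ of positive level, let $\Omega(\lambda)$ be the space of vectors killed by $\s_+$. Then
\begin{equation}\label{fock}
L(\lambda)\cong U(\s_-)\otimes\Omega(\lambda),\qquad L(\lambda)=\Omega(\lambda)\oplus\s_-L(\lambda),
\end{equation}
and the second decomposition is orthogonal. Let $\pi$ be the projection onto $\Omega(\lambda)$. The components of the $Z$-operators of \cite{LW} act on $\Omega(\lambda)$ in the form $\pi u$ with $u\in\g$. By the \emph{$\mathcal Z$-algebra} we mean the algebra generated by all operators $\pi u$, $u\in U(\g)$, on $\Omega(\lambda)$.

\subsection{Characters of dual modules}

For $(k_0,\dots,k_n)\in\N^{n+1}$ with sum $k$, put
\begin{equation}\label{weights}
\lambda^\sharp=\sum_{i\in I}k_i\Lambda_i^\sharp,\qquad \lambda=(2k_0+1)\Lambda_0+\sum_{i\ge1}k_i\Lambda_i .
\end{equation}
This is a bijection between the dominant integral weights of level $k$ for $\g^\sharp$ and those of level $l=2k+1$ for $\g$. It is characterized by $\lambda(h_i)+1=d_i(k_i+1)$.

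For positive integers $m_i$ let $A(m_i)=\sum_w\det(w)e^{w\mu-\mu}$, where $\mu(h_i)=m_i$ and $w$ runs over the Weyl group. This is a power series in the $e^{-\alpha_i}$. Rescaling the simple roots does not change the simple reflections, so the corresponding series for $\g^\sharp$ is $A^\sharp(m_i)=A(d_im_i)$. Normalize characters to have constant term $1$. The Weyl--Kac formula gives
\[
\operatorname{ch}L(\lambda)=\frac{A(d_i(k_i+1))}{A(1)},\qquad
\operatorname{ch}L^\sharp(\lambda^\sharp)=\frac{A(d_i(k_i+1))}{A(d_i)},\qquad
\operatorname{ch}L(\Lambda_0)=\frac{A(d_i)}{A(1)},
\]
and the denominator formula gives $\operatorname{ch}U(\n_-)=1/A(1)$ and $\operatorname{ch}U(\n_-^\sharp)=1/A(d_i)$. Since $\dim_*L(\Lambda_0)=\dim_*U(\s_-)$, these formulas and \eqref{fock} prove:

\begin{theorem}\label{chars}
We have $\operatorname{ch}L(\lambda)=\operatorname{ch}L(\Lambda_0)\operatorname{ch}L^\sharp(\lambda^\sharp)$. Moreover,
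\[
\dim_*\Omega(\lambda)=\dim_*L^\sharp(\lambda^\sharp),\qquad
\dim_*U(\n_-)=\dim_*U(\s_-)\,\dim_*U(\n_-^\sharp).
\]
\end{theorem}

Fix $k\ge1$. Let $\mathcal O_1(k)$ be the set of modules $L^\sharp(\lambda^\sharp)$ of level $k$, and let $\mathcal O_2(k)$ be the set of spaces $\Omega(\lambda)$ of level $2k+1$. For $n=1$ the following are the two problems of \cite{Bo}.

\begin{problem}
Find an algebraic structure whose modules of a fixed level form a semisimple category having both $\mathcal O_1(k)$ and $\mathcal O_2(k)$ as a full set of simple graded objects.
\end{problem}

\begin{problem}
Find an algebraic structure over which $L^\sharp(\lambda^\sharp)$ and $\Omega(\lambda)$ are isomorphic simple graded modules for every $\lambda^\sharp$ of level $k$.
\end{problem}

Transport of structure along arbitrary graded bijections would answer both problems formally, and would explain nothing. What is wanted is an action of $\g^\sharp$ on $\Omega(\lambda)$ that comes from the action of $\g$ on $L(\lambda)$.

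\section{The principal Heisenberg subalgebra as a Frobenius kernel}

In this section we prove the duality modulo $\sqrt2$. The key step is a computation in the vector representation, where the element \eqref{p} acts as $\sqrt2$ times a shift.

\subsection{Integral forms}

The ring $R=\Z_{(2)}[\sqrt2]\subset\C$ is a discrete valuation ring with uniformizer $\sqrt2$ and residue field $\mathbf F_2$. For an $R$-module $M$ we write $\bar M=M/\sqrt2M$, and we use the same letter for a vector and its reduction. Apart from the algebras $U$ and $U^\sharp$ below, our graded modules have finite rank in each degree, so Nakayama's lemma applies degree by degree. A submodule $M'\subset M$ is \emph{pure} if $M/M'$ is torsion free; then $\bar M'\subset\bar M$.

Let $U^-$, $U^+$ and $U$ be the $R$-algebras generated by the $f_i^{(a)}$, by the $e_i^{(a)}$, and by both. They are Hopf algebras, with $\Delta f_i^{(a)}=\sum_bf_i^{(b)}\otimes f_i^{(a-b)}$. Define $U^{\sharp-}$, $U^{\sharp+}$, $U^\sharp$ in the same way. Let $v$, $v^\sharp$, $v_0$ be highest weight vectors of $L(\lambda)$, $L^\sharp(\lambda^\sharp)$, $L(\Lambda_0)$, and put
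\[
V=U^-v,\qquad V^\sharp=U^{\sharp-}v^\sharp,\qquad S=U^-v_0,\qquad\Omega_R=\Omega(\lambda)\cap V.
\]
The lattices $V$ and $S$ are stable under $U$, and $V^\sharp$ is stable under $U^\sharp$. We use the following known facts.

\begin{itemize}
\item[(I1)] The kernel of $U^-\to V$ is the left ideal generated by the $f_i^{(a)}$ with $a>\lambda(h_i)$. This is a consequence of the theory of canonical bases (\cite{Ka1}, \cite[Ch.~14]{Lu}).

\item[(I2)] Choose a homogeneous basis of $\n_R^\sharp=\n_-^\sharp\cap U^{\sharp-}$. Each basis vector $x$ extends to a sequence $x^{[0]}=1$, $x^{[1]}=x$, $x^{[2]},\dots$ with $\Delta x^{[a]}=\sum_bx^{[b]}\otimes x^{[a-b]}$, and the ordered products of these elements form a basis of $U^{\sharp-}$ (\cite{Ga}, \cite[\S2]{Ro}). Hence the primitive elements of $\bar U^{\sharp-}$ are exactly those of $\bar\n_R^\sharp$.

\item[(I3)] On each weight space of the $\Z$-form of $L(\Lambda_0)$, the determinant of the contravariant form divides a power of $2n+1$ \cite{BK}. Hence the form on $\bar S$ is nondegenerate.

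\item[(I4)] Put $X_i(s)=\sum_as^ae_i^{(a)}$ and $Y_i(t)=\sum_at^af_i^{(a)}$. On weight modules, $X_i(s)$ commutes with $Y_j(t)$ for $i\ne j$, and
\begin{equation}\label{sl2}
X_i(s)Y_i(t)=Y_i\Big(\frac t{1+st}\Big)(1+st)^{h_i}X_i\Big(\frac s{1+st}\Big).
\end{equation}
The same holds for $\g^\sharp$.
\end{itemize}

Finally put
\[
\HH=U(\s_-)\cap U^-.
\]
This is a pure graded submodule of $U^-$, and hence a Hopf subalgebra. Since $\s_\pm$ are defined over $\mathbf Q(\sqrt2)$, the lattices $\HH$ and $\Omega_R$ span $U(\s_-)$ and $\Omega(\lambda)$. A subscript $>0$ denotes the part of positive degree.

\subsection{The Frobenius map and its kernel}

Let $N$ be the free $R$-module with basis $u_j$, $j\in\Z$. Let $\rho(j)$ be the unique element of $I$ congruent to $j$ or to $-1-j$ modulo $2n+1$. Define
\[
f_iu_j=\sqrt{d_i}\;u_{j+1}\ \text{ if }\rho(j)=i,\qquad f_iu_j=0\ \text{ otherwise}.
\]
These operators and their transposes $e_i$ satisfy the defining relations of $\g$. The resulting module is the loop module built on the vector representation of $\mathfrak{sl}_{2n+1}$. The only nonzero $f_i^{(a)}$ with $a\ge2$ is $f_0^{(2)}$. It sends $u_{j-1}$ to $u_{j+1}$ when $2n+1$ divides $j$, and it kills the other basis vectors. Thus $N$ is a $U^-$-module. If $T$ is the shift $u_j\mapsto u_{j+1}$, then
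\begin{equation}\label{shift}
p=\sqrt2\,T\quad\text{on }N.
\end{equation}

Let $N^\sharp$ be the span of the $u_j$ with $2n+1\nmid j$. The operators $F_0=f_0^{(2)}$ and $F_i=f_i$ $(i\ge1)$ preserve $N^\sharp$ and have square zero. They make $N^\sharp$ the loop module $R^{2n}\otimes R[t,t^{-1}]$ of the vector representation of $\mathfrak{sp}_{2n}$. On $\bar N$ we have $f_0=0$. Therefore $\bar N^\sharp$ is a $\bar U^-$-submodule of $\bar N$, and
\begin{equation}\label{onN}
f_i^{(a)}=F_i^{(a/d_i)}\ \text{ on }\bar N^\sharp,\qquad \bar U^-_{>0}\,u_0=0\ \text{ in }\bar N.
\end{equation}

\begin{proposition}\label{frob}
There is a surjective homomorphism of graded Hopf algebras
\[
\Fr:\bar U^-\longrightarrow\bar U^{\sharp-},\qquad f_i^{(a)}\longmapsto F_i^{(a/d_i)}.
\]
Its kernel is the annihilator of $M=\bigoplus_{r\ge0}(\bar N^\sharp)^{\otimes r}$.
\end{proposition}

\begin{proof}
We first show that $\bar U^{\sharp-}$ acts faithfully on $M$. Its annihilator $J$ is graded and satisfies $\Delta J\subset J\otimes\bar U^{\sharp-}+\bar U^{\sharp-}\otimes J$. So a nonzero element of $J$ of least degree would be primitive. By (I2) it suffices to show that $\bar\n_R^\sharp$ acts faithfully on $\bar N^\sharp$.

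The lattice $\n_R^\sharp$ contains the Chevalley basis of $\n_-^\sharp$. This basis consists of root vectors of $\mathfrak{sp}_{2n}$ and coroots $H_1,\dots,H_n$, multiplied by powers of $t$. In the vector representation, different root vectors have disjoint supports and nonzero entries $\pm1$. The coroots form a basis of the lattice of all integral diagonal matrices in $\mathfrak{sp}_{2n}$. Hence the Chevalley basis acts on $\bar N^\sharp$ by linearly independent operators. It is therefore a basis of $\n_R^\sharp$, and faithfulness follows.

By \eqref{onN} and the coproduct formula, $f_i^{(a)}$ acts on $M$ as $F_i^{(a/d_i)}$. So the image of $\bar U^-$ in $\operatorname{End}M$ equals that of $\bar U^{\sharp-}$, which we have just identified with $\bar U^{\sharp-}$. This defines $\Fr$. It respects the coproduct on the generators, hence everywhere.
\end{proof}

\begin{theorem}\label{kernel}
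The kernel of $\Fr$ is $\bar\HH_{>0}\,\bar U^-$.
\end{theorem}

\begin{proof}
Let $x\in\HH$ have degree $m>0$. It maps each $u_j$ to a multiple of $u_{j+m}$. It commutes with $p$, and hence with $T$ by \eqref{shift}. So $x=\xi T^m$ on $N$ for some $\xi\in R$. By \eqref{onN} we have $\xi u_m=xu_0\in\sqrt2N$, so $\xi\in\sqrt2R$. Thus $\bar\HH_{>0}$ kills $\bar N$. Since $\bar\HH$ is a Hopf subalgebra, $\bar\HH_{>0}$ kills all tensor powers of $\bar N$, and therefore $\bar\HH_{>0}\bar U^-\subset\ker\Fr$.

A connected graded Hopf algebra over a field is a free module over any graded Hopf subalgebra \cite[Theorem 4.4]{MM}. Hence $\bar U^-/\bar\HH_{>0}\bar U^-$ has graded dimension $\dim_*U(\n_-)/\dim_*U(\s_-)$. By Theorem \ref{chars} this is the graded dimension of $\bar U^{\sharp-}$. As $\Fr$ is surjective, the inclusion is an equality.
\end{proof}

Call a product of elements $f_i^{(d_ia)}$ a \emph{doubled monomial}, and let $D\subset\bar U^-$ be the span of these products.

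\begin{corollary}\label{cyclic}
We have $\bar S=\bar\HH v_0$. The only vectors of $\bar S$ killed by $(\bar\HH_{>0})^\dagger$ are the multiples of $v_0$.
\end{corollary}

\begin{proof}
Since $\Fr(D)=\bar U^{\sharp-}$, Theorem \ref{kernel} gives $\bar U^-=D+\bar\HH_{>0}\bar U^-$. Induction on the degree gives $\bar U^-=\bar\HH D$. Every doubled monomial of positive degree kills $v_0$, so $\bar S=\bar\HH v_0$. A vector killed by $(\bar\HH_{>0})^\dagger$ is orthogonal to $\bar\HH_{>0}\bar S=\bar S_{>0}$, and by (I3) it has degree $0$.
\end{proof}

\subsection{The vacuum spaces modulo $\sqrt2$}

Conjugating $\Fr$ by $\dagger$ gives a map $\bar U^+\to\bar U^{\sharp+}$. Let $\bar U^-$ and $\bar U^+$ act on $\bar V^\sharp$ through these two maps, and on $\bar S\otimes\bar V^\sharp$ through the coproduct. By Theorem \ref{kernel}, the algebras $\bar\HH$ and $\bar\HH^\dagger$ act on the first tensor factor only. Moreover, for $w\in\bar V^\sharp$,
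\begin{equation}\label{doubled}
f_i^{(d_ia)}(v_0\otimes w)=v_0\otimes F_i^{(a)}w,\qquad e_i^{(d_ia)}(v_0\otimes w)=v_0\otimes E_i^{(a)}w.
\end{equation}
Indeed, the only other term that could occur is $f_0v_0\otimes f_0^{(2a-1)}w$, and it is zero.

\begin{proposition}\label{steinberg}
There is an isomorphism $\bar V\to\bar S\otimes\bar V^\sharp$ which sends $v$ to $v_0\otimes v^\sharp$ and commutes with $\bar U^-$ and $\bar U^+$.
\end{proposition}

\begin{proof}
Let $a\ge d_i(k_i+1)$. Then $f_i^{(a)}$ kills $v^\sharp$, and for $i=0$ so does $f_0^{(a-1)}$. Hence $f_i^{(a)}$ kills $v_0\otimes v^\sharp$. By (I1) there is a $\bar U^-$-linear map $\psi$ with $\psi(v)=v_0\otimes v^\sharp$. Its image contains $v_0\otimes\bar V^\sharp$ by \eqref{doubled}, and it is stable under $\bar\HH$. So $\psi$ is surjective by Corollary \ref{cyclic}, and bijective by Theorem \ref{chars}.

Grade $\bar V^\sharp$ by weights of $\g$ so that $h_i$ has the integer eigenvalues of $d_iH_i$. Then $\psi$ preserves weights. The relations (I4) hold on $\bar V^\sharp$. For $i=0$, relation \eqref{sl2} is the corresponding relation of $\g^\sharp$ with $s,t$ replaced by $s^2,t^2$, because $(1+st)^2=1+s^2t^2$ in characteristic $2$; the other cases are immediate. All factors in (I4) are group-like, so the relations also hold on $\bar S\otimes\bar V^\sharp$. They determine the action of $e_i^{(a)}$ on any monomial in the $f_j^{(b)}$ applied to a highest weight vector. Hence $\psi$ commutes with $\bar U^+$.
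\end{proof}

We can now prove the duality modulo $\sqrt2$.

\begin{theorem}\label{main}
Let $\lambda$ and $\lambda^\sharp$ be as in \eqref{weights}.

{\rm(i)} $\pi V=\Omega_R$. In particular, $\pi u$ preserves $\Omega_R$ for every $u\in U$.

{\rm(ii)} There is a unique graded isomorphism $\bar\Phi:\bar V^\sharp\to\bar\Omega_R$ with $\bar\Phi(v^\sharp)=v$ under which $E_i^{(a)}$ and $F_i^{(a)}$ correspond to $\pi e_i^{(d_ia)}$ and $\pi f_i^{(d_ia)}$. It satisfies
\begin{equation}\label{formula}
\pi uv=\bar\Phi\big(\Fr(u)v^\sharp\big)\qquad(u\in\bar U^-).
\end{equation}

{\rm(iii)} Under $\bar\Phi$, the operators $\pi u$, $u\in U$, correspond exactly to the image of $U^\sharp$ in $\operatorname{End}\bar V^\sharp$.
\end{theorem}

\begin{proof}
Identify $\bar V$ with $\bar S\otimes\bar V^\sharp$. The lattice $\Omega_R$ is pure in $V$ and is killed by $(\HH_{>0})^\dagger$. By Corollary \ref{cyclic}, $\bar\Omega_R\subset v_0\otimes\bar V^\sharp$. Theorem \ref{chars} shows that equality holds. The image of $\HH_{>0}V$ in $\bar V$ is $\bar S_{>0}\otimes\bar V^\sharp$, again by Corollary \ref{cyclic}. Nakayama's lemma now gives $V=\Omega_R+\HH_{>0}V$. Since $\pi$ kills the second summand, this proves (i). It also shows that $\pi$ reduces to the projection onto $v_0\otimes\bar V^\sharp$ along $\bar S_{>0}\otimes\bar V^\sharp$.

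Put $\bar\Phi(w)=v_0\otimes w$. The intertwining property follows from \eqref{doubled}, and it determines $\bar\Phi$ because $v^\sharp$ generates $\bar V^\sharp$. For $u\in\bar U^-$ we have $\Delta u\in1\otimes u+\bar U^-_{>0}\otimes\bar U^-$, which gives \eqref{formula}. This proves (ii).

Each generator of $U$, and hence each $u\in U$, acts on $\bar S\otimes\bar V^\sharp$ as a finite sum of operators $A\otimes B$ with $B$ in the image of $U^\sharp$. So $\pi u$ acts on $v_0\otimes\bar V^\sharp$ through that image. Every element of the image is obtained, by \eqref{doubled}.
\end{proof}

\section{The duality in characteristic zero}

We now lift Theorem \ref{main} to the complex vector spaces $\Omega(\lambda)$, and then interpret the result in terms of VOAs.

\subsection{Bases of the vacuum spaces}

Fix a sequence $\mathbf i=(i_1,i_2,\dots)$ in which every element of $I$ occurs infinitely often. Order the finitely supported sequences $\x=(x_1,x_2,\dots)$ in $\N$ lexicographically, and put
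\[
f(\x)=\cdots f_{i_2}^{(x_2)}f_{i_1}^{(x_1)},\qquad F(\x)=\cdots F_{i_2}^{(x_2)}F_{i_1}^{(x_1)},\qquad \dd\x=(d_{i_1}x_1,d_{i_2}x_2,\dots).
\]
Kashiwara's embedding \cite{Ka2} identifies the crystal $B(\infty)$ of $\g$ with a set $\Sigma$ of such sequences. Let $G(\x)\in U^-$, $\x\in\Sigma$, be the canonical basis. Define $\Sigma^\sharp$ and $G^\sharp(\x)$ likewise for $\g^\sharp$. We need three standard properties, the first two of which hold for both algebras.

\begin{itemize}
\item[(B1)] The nonzero vectors $G(\x)v$ form a basis of $V$ (\cite{Ka1}, \cite{Lu}).

\item[(B2)] For any $\x$, the monomial $f(\x)$ is an integral combination of the $G(\y)$ with $\y\ge\x$. If $\x\in\Sigma$, then $G(\x)$ has coefficient $1$ (see \cite{Ka2} and \cite[\S2]{Ba}, where monomials are read in the opposite direction).

\item[(B3)] The map $\x\mapsto\dd\x$ sends $\Sigma^\sharp$ into $\Sigma$. As a map of crystals it sends $1$ to $1$ and $\tilde f_i$ to $\tilde f_i^{\,d_i}$, so it does not depend on $\mathbf i$ \cite{Ka3}.
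\end{itemize}

Property (B3) is easy to check directly. The set $\Sigma$ is generated from $0$ by the operators $\tilde f_i$. The operator $\tilde f_i$ adds $1$ to the first $x_r$ with $i_r=i$ for which $x_r+\sum_{s>r}a_{ii_s}x_s$ is maximal. Passing from $\x$ and $a^\sharp$ to $\dd\x$ and $a$ multiplies these numbers by $d_i$. For $i=0$ they become even, and then $\tilde f_0^{\,2}$ acts twice in the same position.

Let $\Sigma^\sharp(\lambda^\sharp)$ be the set of $\x\in\Sigma^\sharp$ with $G^\sharp(\x)v^\sharp\ne0$. It is the crystal of $L^\sharp(\lambda^\sharp)$.

\begin{theorem}\label{bases}
Each of the families
\[
\{\pi G(\dd\x)v\mid\x\in\Sigma^\sharp(\lambda^\sharp)\},\qquad\{\pi f(\dd\x)v\mid\x\in\Sigma^\sharp(\lambda^\sharp)\}
\]
is an $R$-basis of $\Omega_R$, and hence a basis of $\Omega(\lambda)$. The first one does not depend on $\mathbf i$.
\end{theorem}

\begin{proof}
Let $\x\in\Sigma^\sharp$. Inverting (B2) and using (B3), we can write $G(\dd\x)$ as $f(\dd\x)$ plus an integral combination of monomials $f(\y)$ with $\y>\dd\x$. We have $\Fr f(\dd\x)=F(\x)$. For $\y>\dd\x$, the element $\Fr f(\y)$ is either $0$ or $F(\x')$, where $\dd\x'=\y$ and so $\x'>\x$. By (B2) for $\g^\sharp$, both $\Fr f(\dd\x)$ and $\Fr G(\dd\x)$ are equal to $G^\sharp(\x)$ plus a combination of $G^\sharp(\x')$ with $\x'>\x$.

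Apply these elements to $v^\sharp$. By (B1) and unitriangularity, each of the two families indexed by $\Sigma^\sharp(\lambda^\sharp)$ is a basis of $\bar V^\sharp$. The theorem follows from \eqref{formula} and Nakayama's lemma.
\end{proof}

For $n=1$ and $\mathbf i=(1,0,1,0,\dots)$, the set $\Sigma^\sharp(\lambda^\sharp)$ was computed by Nakashima \cite[\S5]{Na}. It is given by the inequalities \eqref{ineq} below.

\begin{corollary}\label{ranktwo}
Let $\g=A_2^{(2)}$ and $\lambda=(2k_0+1)\Lambda_0+k_1\Lambda_1$. The vectors
\[
\pi\big(\cdots f_0^{2x_4}f_1^{x_3}f_0^{2x_2}f_1^{x_1}v\big),
\]
where $\x$ runs over the finitely supported sequences in $\N$ such that
\begin{equation}\label{ineq}
x_1\le k_1,\qquad(r-1)x_{r+1}\le rx_r,\qquad rx_{r+1}\le(r+1)x_r+k_0\qquad(r\ge1),
\end{equation}
form a basis of $\Omega(\lambda)$. The same sequences index the basis $\cdots F_0^{x_2}F_1^{x_1}v^\sharp$ of the dual $A_1^{(1)}$-module.\hfill$\Box$
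\end{corollary}

\begin{remark}
These vectors are not $Z$-monomials. The corollary gives a correspondence of bases for every $k$, but it does not determine the leading terms sought in \cite{CMP}.
\end{remark}

\subsection{The action of $C_n^{(1)}$ on the spaces in $\mathcal O_2(k)$}

\begin{definition}
A \emph{lift} is a structure of integrable graded $\g^\sharp$-module on $\Omega(\lambda)$ such that $U^\sharp$ preserves $\Omega_R$ and the congruences \eqref{congruence} hold on $\Omega_R$ for all $i$ and $a$.
\end{definition}

Consider the canonical basis of $V^\sharp$ and the basis $\pi G(\dd\x)v$ of $\Omega_R$. The matrix of $\bar\Phi$ in these bases has entries in $\mathbf F_2=\{0,1\}$. Reading the entries as the integers $0$ and $1$ defines a graded $R$-linear map
\begin{equation}\label{Phi}
\Phi_\lambda:V^\sharp\longrightarrow\Omega_R
\end{equation}
which reduces to $\bar\Phi$. It is therefore an isomorphism, and it involves no choices.

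\begin{theorem}\label{lift}
The isomorphism $\Phi_\lambda$ defines a lift. Every lift makes $\Omega(\lambda)$ a standard module isomorphic to $L^\sharp(\lambda^\sharp)$. Any two lifts are conjugate under a graded automorphism of $\Omega_R$ that is congruent to the identity modulo $\sqrt2$.
\end{theorem}

\begin{proof}
The first statement follows from Theorem \ref{main}(ii). Now take any lift. The vector $v$ spans the part of degree $0$. So it is killed by the $E_i$, and $H_iv=m_iv$ with $m_i\in\N$. Since $E_i^{(a)}F_i^{(a)}v=\binom{m_i}av$, Theorem \ref{main}(ii) gives $\binom{m_i}a\equiv\binom{k_i}a\pmod2$ for all $a$. Taking $a=m_i$ and $a=k_i$ shows that $m_i=k_i$.

By Theorem \ref{main}(ii) and Nakayama's lemma, $\Omega_R=U^{\sharp-}v$. Thus $\Omega(\lambda)$ is an integrable highest weight module of highest weight $\lambda^\sharp$, and it is isomorphic to $L^\sharp(\lambda^\sharp)$. The isomorphism $\Phi$ with $\Phi(v^\sharp)=v$ maps $V^\sharp$ onto $\Omega_R$, and it reduces to $\bar\Phi$ by the uniqueness in Theorem \ref{main}(ii). So $\Phi\Phi_\lambda^{-1}$ is congruent to the identity and conjugates the canonical lift into the given one.
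\end{proof}

In $L^\sharp(\lambda^\sharp)$ we have $E_1F_1v^\sharp=k_1v^\sharp$. The next result uses this relation to show that \eqref{congruence} cannot be turned into an identity valid for all $\lambda$, and that it has no analogue at an odd prime.

\begin{proposition}\label{sharp}
Let $n=1$, and let $u,u'\in U(\g)$ have degrees $1$ and $-1$.

{\rm(i)} The equality $\pi u'\pi uv=k_1v$ fails for some $(k_0,k_1)\in\N^2$.

{\rm(ii)} Suppose that $u,u'$ lie in the $\Z[\sqrt2]$-algebra generated by the divided powers, and let $r$ be an odd prime. If $2k_0+1=r$ and $k_1=1$, then $\pi u'\pi uv\in\frac r{r+2}\Z[\sqrt2]\,v$.
\end{proposition}

\begin{proof}
The part of degree one of $\s_-L(\lambda)$ is spanned by $pv$, and $\langle pv,pv\rangle=l$. Hence $\pi f_0v=-\sqrt2\,\pi f_1v$ and
\[
\langle\pi f_1v,\pi f_1v\rangle=k_1-\frac{2k_1^2}l=\frac{(2k_0+1)k_1}l .
\]
The vectors $uv$ and $(u')^\dagger v$ are combinations of $f_0v$ and $f_1v$ whose coefficients are polynomials in $k_0,k_1$. Therefore
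\[
\pi u'\pi uv=\langle\pi(u')^\dagger v,\pi uv\rangle\,v=g(k_0,k_1)\frac{(2k_0+1)k_1}{2k_0+2k_1+1}\,v
\]
for a polynomial $g$. If (i) were false, $2k_0+1$ would divide $2k_0+2k_1+1$ as a polynomial. In (ii) the coefficients of $f_0v$ and $f_1v$ lie in $\Z[\sqrt2]$, and so does the value of $g$.
\end{proof}

\subsection{The parafermion VOA and its twisted modules}

We use the terminology of \cite[\S3.1]{Bo}. Let $\mathfrak a=\mathfrak{sl}_{2n+1}$, and let $\sigma$ be the automorphism of order $4n+2$ that gives the principal realization of $\g$. Then $\s$ is the twisted affinization of a $\sigma$-stable Cartan subalgebra $\mathfrak t\subset\mathfrak a$ \cite{KKLW}. The degrees occurring in $\s_-$ show that the characteristic polynomial of $\sigma$ on $\mathfrak t$ is $(x^{2n+1}+1)/(x+1)$. Its value at $x=1$ is $1$. Hence
\begin{equation}\label{unimodular}
1-\sigma\ \text{ is bijective on the root lattice $Q$ and on the weight lattice $P$ of }\mathfrak a.
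\end{equation}

Let $\VV=\bigoplus_{\beta\in Q}\VV^\beta$ be the simple affine VOA of $\mathfrak a$ at level $l=2k+1$, graded by $\mathfrak t$-weights. Its simple $\sigma$-twisted modules are the $L(\lambda)$ of level $l$ \cite{Li}. The \emph{parafermion VOA} $K=K(\mathfrak a,l)$ is the commutant of the Heisenberg VOA generated by $\mathfrak t$, and $\VV^0$ is the tensor product of these two VOAs. The modes of $K$ commute with $\s$, so each $\Omega(\lambda)$ is a $\sigma$-twisted $K$-module. For $n=1$, $K$ is the VOA $\Omega_{2k+1}^0$ of \cite{Bo}.

If $X\subset\VV$ is a subspace and $W$ is a subspace of $\VV$ or of a twisted module, let $X\cdot W$ be the span of the vectors $x_jw$.

\begin{lemma}\label{zero}
Every $\VV^0$-stable subspace $W$ of a $\sigma$-twisted $\VV$-module $M$ is a $\VV$-submodule.
\end{lemma}

\begin{proof}
We first show that $X\cdot(X'\cdot W)=(X\cdot X')\cdot W$ for arbitrary subspaces $X,X'\subset\VV$. Let $x,y\in\VV$ and $w\in M$. For large $r$ the series
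\[
A(z_1,z_2)=(z_1-z_2)^rY(x,z_1)Y(y,z_2)w
\]
has exponents bounded below in both variables. The twisted Jacobi identity gives
\[
A(z_2+z_0,z_2)=z_0^r\,Y(Y(x,z_0)y,z_2)w,
\]
where powers of $z_2+z_0$ are expanded in nonnegative powers of $z_0$. This formula is linear in $x$, so it does not require $x$ to be an eigenvector of $\sigma$. The substitution is injective on scalar series with exponents bounded below, because each homogeneous component is a finite sum. Multiplication by $(z_1-z_2)^r$ is injective on scalar series with exponents of $z_2$ bounded below and, for each of these, exponents of $z_1$ bounded below. So a linear form on $M$ kills all coefficients of $Y(x,z_1)Y(y,z_2)w$ if and only if it kills all coefficients of $Y(Y(x,z_0)y,z_2)w$. The claim follows.

On $M$, each mode of $\sigma x$ is a nonzero multiple of the same mode of $x$. Hence $\VV^{\sigma\gamma}\cdot W=\VV^\gamma\cdot W$. Since $\VV$ is simple, $\VV^\gamma\cdot\VV^{\gamma'}=\VV^{\gamma+\gamma'}$. Given $\beta\in Q$, write $\beta=\gamma-\sigma\gamma$ with $\gamma\in Q$, using \eqref{unimodular}. Then
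\[
\VV^\beta\cdot W=\VV^\gamma\cdot(\VV^{-\sigma\gamma}\cdot W)=\VV^\gamma\cdot(\VV^{-\gamma}\cdot W)=\VV^0\cdot W\subset W.\qedhere
\]
\end{proof}

We need the following results about $K$. The first one corrects \cite[Remark 3.2.4(i)]{Bo}.

\begin{itemize}
\item[(K1)] $K$ is simple, rational and $C_2$-cofinite (\cite{DR}, \cite[Theorem 3.3]{ADJR}). Its fixed point subalgebra under $\sigma$ is rational \cite{CM}, and therefore $K$ is $\sigma$-rational (see the proof of \cite[Lemma 4.2]{ADJR}).

\item[(K2)] Let $\mathcal X$ be the set of pairs $(\Lambda,\mu)$, where $\Lambda$ is a dominant integral weight of $\mathfrak a$ of level at most $l$ and $\mu\in(\Lambda+Q)/lQ$. Each pair labels the multiplicity space of the Fock module of weight $\mu$ in the simple $\VV$-module of highest weight $\Lambda$. The group $P/Q$ acts on $\mathcal X$: the class of the $i$-th fundamental weight $\omega_i$ rotates the affine Dynkin labels of $\Lambda$ by $i$ steps and adds $l\omega_i$ to $\mu$. The isomorphism classes of simple $K$-modules correspond bijectively to the orbits \cite[Theorem 3.3 and \S5]{ADJR}.

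\item[(K3)] For a rational $C_2$-cofinite VOA, the number of simple $\sigma$-twisted modules is at most the number of $\sigma$-stable simple modules \cite[Theorem 10.2]{DLM}.
\end{itemize}

\begin{theorem}\label{para}
The spaces in $\mathcal O_2(k)$ are simple and pairwise inequivalent $\sigma$-twisted $K$-modules. Every simple $\sigma$-twisted $K$-module is isomorphic to one of them.
\end{theorem}

\begin{proof}
Let $W\subset\Omega(\lambda)$ be a nonzero $K$-submodule. Then $U(\s_-)W$ is stable under $\VV^0$, so it equals $L(\lambda)$ by Lemma \ref{zero}. By \eqref{fock}, $W=\Omega(\lambda)$. Next let $\varphi:\Omega(\lambda)\to\Omega(\lambda')$ be an isomorphism of $K$-modules. The graph of $1\otimes\varphi$ is a $\VV^0$-stable subspace of $L(\lambda)\oplus L(\lambda')$. By the lemma it is a $\g$-submodule, so $\lambda=\lambda'$.

It remains to bound the number of $\sigma$-stable simple $K$-modules. Since $\sigma$ is outer, it acts on $\mathcal X$ by $(\Lambda,\mu)\mapsto(\Lambda^*,\sigma\mu)$, where $\Lambda^*$ is the contragredient weight. This action satisfies $\sigma(z\cdot x)=z^{-1}\cdot\sigma x$ for $z\in P/Q$. Suppose that the orbit of $x$ is stable, say $\sigma x=z\cdot x$. The group $P/Q$ has odd order, so $z=z'^2$ for some $z'$, and then $z'\cdot x$ is fixed by $\sigma$.

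For a fixed pair we have $\Lambda=\Lambda^*$ and $(1-\sigma)\mu\in lQ$, so $\mu\in lQ$ by \eqref{unimodular}. Self-contragredient weights correspond to the solutions in $\N$ of $m_0+2(m_1+\dots+m_n)=l$. The number of these solutions is $|\mathcal O_2(k)|$, and (K3) completes the proof.
\end{proof}

Let $V_k(C_n^{(1)})$ be the simple affine VOA of $\mathfrak{sp}_{2n}$ at level $k$, and let $\nu$ be its automorphism of type $(2,1,\dots,1)$. By \cite{Li}, this VOA is $\nu$-rational and its simple $\nu$-twisted modules are the members of $\mathcal O_1(k)$. Combining this with (K1) and Theorems \ref{lift} and \ref{para}, we obtain the answer to Problems 1 and 2.

\begin{theorem}\label{solution}
Let $n,k\ge1$. The canonical isomorphisms \eqref{Phi} identify $\mathcal O_1(k)$ with $\mathcal O_2(k)$. The resulting family of graded spaces is

{\rm(i)} the complete set of simple $\nu$-twisted modules for the $\nu$-rational VOA $V_k(C_n^{(1)})$;

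{\rm(ii)} the complete set of simple $\sigma$-twisted modules for the $\sigma$-rational VOA $K(\mathfrak{sl}_{2n+1},2k+1)$.

\noindent The action in {\rm(i)} is related to the action of $A_{2n}^{(2)}$ by the congruences \eqref{congruence}, and these congruences determine it up to conjugation.\hfill$\Box$
\end{theorem}

We close with a question that we have not settled. By Theorem \ref{main}(iii), the integral $\mathcal Z$-algebra and the hyperalgebra of $C_n^{(1)}$ have the same image modulo $\sqrt2$. We do not know whether the lifts at a given level can be chosen so that the two images agree over $\Z_2[\sqrt2]$ after completion. By Proposition \ref{sharp}, such an identification could not be given by finite formulas independent of $\lambda$.

\section*{Appendix: Two examples}

Let $n=1$. The element
\[
p^2/\sqrt2=\sqrt2f_0^{(2)}+f_0f_1+f_1f_0+\sqrt2f_1^2
\]
spans the part of degree $2$ of $\HH$. It reduces to $[f_0,f_1]$, which $\Fr$ kills, in agreement with Theorem \ref{kernel}. In $L(3\Lambda_0)$ the vectors $f_0^{(2)}v$ and $f_1f_0v$ are orthogonal, and each has norm $3$. It follows that
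\[
\pi f_0^{(2)}v=\tfrac13\big(f_0^{(2)}v-\sqrt2f_1f_0v\big).
\]
This vector lies in $V$ and is congruent to $f_0^{(2)}v$, as Theorem \ref{main} predicts.

For $\lambda=5\Lambda_0$, the module studied in \cite{CMP}, we have $k_0=2$ and $k_1=0$, so $x_1=0$. The nonzero solutions $(x_2,x_3,\dots)$ of \eqref{ineq} of degree at most $8$ are the following.
\[
\begin{array}{c|l}
2&(1)\\
3&(1,1)\\
4&(1,2),\ (2)\\
5&(1,1,1),\ (2,1)\\
6&(1,1,1,1),\ (1,2,1),\ (2,2)\\
7&(1,2,1,1),\ (2,1,1),\ (2,3)\\
8&(1,1,1,1,1),\ (1,2,2),\ (2,1,1,1),\ (2,2,1),\ (2,4)
\end{array}
\]
Their numbers agree with
\[
\dim_*\Omega(5\Lambda_0)=\prod_{m\equiv\pm2,\pm3,\pm4,\pm5\bmod16}(1-q^m)^{-1}=1+q^2+q^3+2q^4+2q^5+3q^6+3q^7+5q^8+\cdots.
\]

\end{document}
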